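\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of stability in the Erd\H{o}s--Gallai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t\ge 2$, $k\in\{2t+1,2t+2\}$ and $n\ge 3t$. F\"uredi, Kostochka and Verstra\"ete proved
that if a $2$-connected $n$-vertex graph has more than $\binom{k-t+1}{2}+(t-1)(n-k+t-1)$ edges
and no cycle of length at least $k$, then deleting at most $t$ suitable vertices leaves a star
forest, and for odd $k\ne7$ even an independent set. We give a short proof of this theorem and
of their finer description of these graphs for $k\ge 9$. The proof counts the missing chords of a
longest cycle, chosen to have as few chords as possible. It uses nothing beyond Menger's Theorem
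and basic facts on $2$-connected graphs.
\end{abstract}

\section{Introduction}

How many edges force a long cycle? The first answer to this Tur\'an-type question dates from 1959.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]
For $k\ge3$, an $n$-vertex graph whose cycles are all shorter than $k$ has at most
$\frac12(k-1)(n-1)$ edges.
\end{thm}

For $n\ge k$ the graphs attaining this bound have cut vertices, and Kopylov found the exact bound
for $2$-connected graphs. For $n\ge k>2a$, form $H_{n,k,a}$ from $K_{k-a}$ by adding $n-k+a$
independent vertices, all joined to the same $a$ vertices of the clique. Its cycles are shorter
than $k$, and its number of edges is
\begin{equation}\label{eq:h}
h(n,k,a):=\binom{k-a}{2}+a(n-k+a)=\binom k2+a\Big(n-2k+\frac12\Big)+\frac32a^2 .
\end{equation}

\begin{thm}[Kopylov~\cite{Kop}]
Let $t\ge2$, $k\in\{2t+1,2t+2\}$ and $n\ge k$. A $2$-connected $n$-vertex graph whose cycles are
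all shorter than $k$ has at most $\max\{h(n,k,2),h(n,k,t)\}$ edges.
\end{thm}

The subject of this note is the corresponding stability theorem. A {\em star forest} is a graph
whose components are stars; single vertices and single edges count as stars.

\begin{thm}[F\"uredi, Kostochka and Verstra\"ete~\cite{FKV}]\label{th:FKV}
Let $t\ge2$, $k\in\{2t+1,2t+2\}$ and $n\ge3t$. Suppose that $G$ is a $2$-connected $n$-vertex
graph, all cycles of $G$ are shorter than $k$, and $e(G)>h(n,k,t-1)$.
\begin{center}
\begin{tabular}{lp{5.6in}}
$(a)$ & If $k$ is odd and $k\neq7$, then $G\subseteq H_{n,k,t}$.\\
$(b)$ & If $k$ is even or $k=7$, then there is a set $A$ of at most $t$ vertices such that
$G-A$ is a star forest.
\end{tabular}
\end{center}
\end{thm}

The proof in~\cite{FKV} contracts edges, identifies the final graph by means of theorems of
Chv\'atal, Enomoto, P\'osa and others, and then follows five families of subgraphs back through
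the contractions; the range $k\le8$ has a proof of its own. F\"uredi, Kostochka, Luo and
Verstra\"ete~\cite{FKLV} built on this to treat all $n\ge k$. Two other approaches, each giving
more general results, have appeared since. Ma and Ning~\cite{MN}, for circumference at least $10$,
consider separately the edges on and off a longest cycle, using theorems of Fan~\cite{Fan}, a
closure operation and edge switching. Ma and Yuan~\cite{MY} combine Kopylov's disintegration with
P\'osa rotations, and classify the resulting configurations into four types of graphs.

We prove Theorem~\ref{th:FKV}, in the detailed form of Theorem~\ref{th:main} below, without any of
these tools. As in the work of Bondy~\cite{Bon} and of Ma and Ning, we fix a longest cycle $C$.
The point is that one parameter $b$ controls both kinds of edges: each vertex off $C$ accounts for
at most about $b$ edges, and $V(C)$ misses about as many edges as it would in $H_{n,k,b}$. The
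second statement (Lemma~\ref{lem:chords}) appears to be new. It is a direct count, which works
because we take a longest cycle with the {\em fewest} chords.

The other ingredients have precedents, although we prove all that we use.
Lemma~\ref{lem:star} is essentially in~\cite[Section~5]{FKV}, where a longest cycle with the
largest degree sum is studied for $k\le 8$. Lemma~\ref{lem:path} is a weak form of bounds of
Fan~\cite{Fan} and of Fan, Lv and Wang~\cite{FLW}. The auxiliary graph in Lemma~\ref{lem:broom} is
taken from Li and Ning~\cite{LN}. The name ``broom'' comes from Zhu, Gy\H{o}ri, He, Lv, Salia and
Xiao~\cite{Zhu}, and Section~\ref{sec:end} uses reroutings of the kind found in~\cite{FKV,Zhu}.

\bigskip

{\bf Organization.} Section~\ref{sec:lem} has two lemmas on $2$-connected graphs.
Section~\ref{sec:main} contains the detailed theorem and its proof.

\bigskip

{\bf Notation.} We write $c(G)$ for the circumference of $G$, and often identify a subgraph with
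its vertex set. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a
neighbor in $X$, let $d(v,X)=|N(v)\cap X|$, and let $e^*_G(X)$, or $e^*(X)$, be the number of edges
with at least one end in $X$. An {\em ear} of $X$ is a path of length at least two that meets $X$
exactly in its two ends. The {\em size} of a path is its number of interior vertices. A component
$K$ of $G-X$ is a {\em thin star} if it is a star and, in case $|K|\ge3$, all its leaves have
degree $2$ in $G$ and the same neighbor in $X$.

Let $C$ be a cycle. The components of $G-C$ are its {\em bridges}, and for $S\subseteq V(C)$ the
paths into which $S$ cuts $C$, that is, the components of $C-S$, are the {\em gaps} of $S$. When
$C$ is oriented, $u^{+i}$ is the $i$th vertex after $u$, and $u^+=u^{+1}$.

\section{Lemmas on $2$-connected graphs}\label{sec:lem}

\begin{lem}\label{lem:star}
Let $G$ be $2$-connected, let $A\subseteq V(G)$ with $|A|\ge2$, and let $K$ be a component of
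$G-A$ with $|K|\ge2$.
\begin{center}
\begin{tabular}{lp{5.6in}}
$(a)$ & Each $u\in N(K)$ is an end of an ear of $A$ through $K$ of size at least $2$.\\
$(b)$ & If all ears of $A$ through $K$ have size at most $2$, then $K$ is a thin star.
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
(a) By Menger's Theorem there are disjoint edges $z_1u_1,z_2u_2$ from $K$ to $A$. If
$u\in\{u_1,u_2\}$, connect $z_1$ to $z_2$ in $K$. Otherwise connect a neighbor $z\in K$ of $u$ to
some $z_i\ne z$.

(b) A cycle in $K$ and two disjoint paths from it to $A$ would give an ear of size at least $3$.
So $K$ is a tree, and each leaf has a neighbor in $A$. Let $|K|\ge3$. Two leaves are then
nonadjacent, so they cannot be joined to distinct vertices of $A$. Hence one vertex $u$ is the only
neighbor in $A$ of every leaf. Some vertex of $K$ has a neighbor in $A-u$, and this vertex must be
adjacent to all leaves.
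\end{proof}

\begin{lem}\label{lem:path}
Let $xy$ be an edge of a $2$-connected graph $F$ such that $D=F-x-y$ is connected. If every
$x,y$-path has size at most $\ell$, then $e^*_F(D)\le\ell|D|+1$. The inequality is strict if
$\ell\ge3$.
\end{lem}

\begin{proof}
We use induction on $|D|$. If $|D|=1$, then $e^*_F(D)=2$ and $\ell\ge1$. Let $|D|\ge2$.

{\bf Case 1:} One of $F-x$ and $F-y$, say $F-x$, has a cut vertex $w$. Since $D$ is connected,
$w\neq y$. Let $D_1$ be a component of $F-x-w$ not containing $y$. Then $D_2=D-D_1$ is connected.
Let $F_1$ and $F_2$ be the graphs $F[D_1\cup\{x,w\}]$ and $F-D_1$, with the edge $xw$ added if it
is absent. Both are $2$-connected. Every $x,w$-path through $D_1$ extends to an $x,y$-path of $F$,
so it has size at most $\ell-1$. By induction, $e^*_{F_1}(D_1)\le(\ell-1)|D_1|+1\le\ell|D_1|$.
Every $x,y$-path of $F_2$ has size at most $\ell$, since $xw$ can be replaced by a path through
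$D_1$. As $e^*_F(D)\le\ell|D_1|+e^*_{F_2}(D_2)$, both claims follow by induction.

{\bf Case 2:} Both $F-x$ and $F-y$ are $2$-connected. Then $x$ has a neighbor $v\in D$ such that
$D-v$ is connected. Indeed, if $D$ has an end-block $B$ with cut vertex $w$, then $x$ has a
neighbor in $B-w$, and if $D$ has no cut vertex, then any neighbor will do. All $v,y$-paths in
$F-x$ have size at most $\ell-1$, and in particular $\ell\ge2$. Apply induction to $F-x$, with
$vy$ added if it is absent. Allowing for $vy$ and for the edges from $x$ to $D$, we get
\[ e^*_F(D)\le(\ell-1)(|D|-1)+1+1+|D|=\ell|D|+3-\ell. \qedhere \]
\end{proof}

\section{Proof of the main result, Theorem~\ref{th:FKV}}\label{sec:main}

\begin{thm}[Main Theorem]\label{th:main}
Under the hypotheses of Theorem~\ref{th:FKV}, some $A\subseteq V(G)$ satisfies one of the
following:
\begin{center}
\begin{tabular}{lp{5.6in}}
$(1)$ & $|A|=t$ and $G-A$ has no edges;\\
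$(2)$ & $k=2t+2$, $|A|=t$, and all components of $G-A$ are thin stars; if more than one of them
has an edge, then those with an edge all have the same two-element neighborhood in $A$;\\
$(3)$ & $k\in\{7,8,10\}$, $|A|=t-1$, and all components of $G-A$ are thin stars;\\
$(4)$ & $k=8$, $|A|=3$, and $G-A$ is a star forest.
\end{tabular}
\end{center}
\end{thm}

Since (1) says that $G\subseteq H_{n,2t+1,t}$, this implies Theorem~\ref{th:FKV}. It also gives
the classification for $k\ge9$ in~\cite[Theorem~4.1]{FKV}. In the notation used there, a graph
satisfying (1) or (2) is contained in $H_{n,k,t}$ if $G-A$ has at most one edge. Otherwise it is
contained in a member of $\mathcal G_2(n,k)$ if only one star has edges, and in a member of
$\mathcal G_3(n,k)$ if several do. For $k=10$, a graph satisfying (3) is contained in a member of
$\mathcal G_4(n,10)$.

\medskip

From now on $G$ satisfies the hypotheses of Theorem~\ref{th:FKV}, $c=c(G)$, and
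\begin{equation}\label{eq:min}
\mbox{\em $C$ is a cycle of length $c$ for which $e(G[V(C)])$ is smallest.}
\end{equation}
Since $c\le2t+1<n$, it has a bridge. We bound the edges off $C$ and then the edges on $C$. Adding
the bounds produces one vertex off $C$ with $t$ neighbors on $C$, or two vertices of a bridge with
the same $t-1$ neighbors on $C$. Those neighbors determine the structure of $G$.

We shall often use a standard construction. Orient $C$, and let $Q$ be an ear of $C$ with ends
$u,v$. Suppose that $\alpha=u^{+i}$ comes before $v$, that $\beta=v^{+j}$ comes before $u$, where
$i,j\ge1$, and that $Q$ has size at least $i+j-1$. Then we call $\alpha,\beta$ a {\em linked pair}.
Its {\em linking path} goes forward along $C$ from $\alpha$ to $v$, along $Q$ to $u$, and backward
along $C$ to $\beta$. This path misses only $i+j-2$ vertices of $C$, so
\begin{equation}\label{eq:link}
\mbox{\em a linking path has more than $c$ vertices.}
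\end{equation}
In particular, the vertices of a linked pair are nonadjacent.

\subsection{Edges off the cycle}

A {\em broom} in a bridge $D$ consists of a path $z_1\dots z_\ell$ in $D$ and a neighbor $u$ of
$z_\ell$ on $C$, such that the set $S=(N(z_1)\cap V(C))\cup\{u\}$ has $s\ge2$ elements. Any two
vertices of $S$ are the ends of an ear of $C$, and if one of them is $u$, then there is such an ear
of size $\ell$. As $C$ is longest, $S$ has $s$ gaps, and the two gaps next to $u$ have at least
$\ell$ vertices each. Thus $c\ge2(s+\ell-1)$, and
\begin{equation}\label{eq:broom}
s+\ell-1\le\lfloor c/2\rfloor\le t .
\end{equation}
The {\em weight} of the broom is $b=s$ if $\ell=1$, and $b=s+\ell-2$ if $\ell\ge2$. So
$2\le b\le c/2$.

\begin{lem}\label{lem:broom}
Every bridge $D$ has a broom such that $d(v,C)\le s$ for all $v\in D$, such that $\ell\ge2$ if
$|D|\ge2$, and such that
\[ e^*(D)\le b|D|+1, \]
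with equality only if $\ell=2$ and $D$ is a star.
\end{lem}

\begin{proof}
If $|D|=1$, then any broom in $D$ has $e^*(D)=s=b$. Let $|D|\ge2$ and
$\Delta=\max_{v\in D}d(v,C)$. Form $F$ by adding to $D$ two new adjacent vertices $x,y$ as follows.
If $\Delta\ge2$, join $x$ to all $v$ with $d(v,C)=\Delta$, and $y$ to all $v$ with $d(v,C)\ge1$.
If $\Delta=1$, fix $u\in N(D)$, join $y$ to the neighbors of $u$, and join $x$ to the other
vertices $v$ with $d(v,C)=1$. Both $x$ and $y$ have neighbors in $D$, and for $v\in D$ every
component of $D-v$ has a neighbor on $C$ and hence in $\{x,y\}$. So $F$ is $2$-connected.

Let $xz_1\dots z_\ell y$ be a longest $x,y$-path in $F$. By Lemma~\ref{lem:star}(a), $\ell\ge2$.
The path $z_1\dots z_\ell$ gives a broom with $s\ge\max\{\Delta,2\}$, and every $v\in D$ satisfies
$d(v,C)\le d_F(v,\{x,y\})+s-2$. By Lemma~\ref{lem:path},
\[ e^*_G(D)\le e^*_F(D)+(s-2)|D|\le(s+\ell-2)|D|+1 . \]
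Equality requires $\ell=2$, and then $D$ is a star by Lemma~\ref{lem:star}(b) applied to $F$.
\end{proof}

\subsection{Missing chords}

The next lemma is the only place where the minimality in~\eqref{eq:min} is used.

\begin{lem}\label{lem:chords}
Suppose that some broom has weight $b\le t-1$. Put $\varepsilon=0$ if $\ell=1$ and
$\varepsilon=1$ if $\ell\ge2$. Then the number of non-edges in $V(C)$ is at least
\[ \binom b2+(b-1)(c-2b)-(b-2)(t-1-b)+\varepsilon . \]
\end{lem}

\begin{proof}
Let $p=\max\{1,\ell-1\}$, so that $b=s+p-1$, and let $r=c-2b$. Orient $C$. If $\ell\ge2$, let $v$
be the vertex of $S$ preceding $u$; the gaps after $u$ and $v$ then have more than $p$ vertices
each. If $\ell=1$, then any vertex of $S$ can serve as $u$, and we choose distinct $u,v\in S$
followed by two largest gaps. Define
\[ Z=\{w^+:w\in S\setminus\{u,v\}\},\qquad
U=\{u^{+i},v^{+i}:1\le i\le p\}\cup Z,\qquad R=V(C)\setminus U. \]
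The set $R$ has $c-2p-(s-2)=r+s$ vertices and forms $s$ arcs of $C$. So exactly $r$ edges of $C$
lie inside $R$. We count three kinds of non-edges.

\medskip
{\bf Inside $U$.} The following pairs are linked: $u^{+i},v^{+j}$ with $i+j\le p+1$; a vertex of
$Z$ and any of $u^{+1},\dots,u^{+p},v^+$; and any two vertices of $Z$. Their number is
\begin{equation}\label{eq:UU}
\binom{p+1}2+(s-2)(p+1)+\binom{s-2}2=\binom b2 .
\end{equation}

{\bf Between $U$ and $R$.} Let $\alpha,\beta$ be one of these pairs. Its linking path contains all
$r$ edges of $C$ inside $R$. If $ww'$ is such an edge, with $w$ nearer to $\alpha$ on the path, then
$\alpha w'$ or $\beta w$ is a non-edge, since otherwise a cycle would cover the path, contrary
to~\eqref{eq:link}. Thus
\begin{equation}\label{eq:pair}
\mbox{\em there are at least $r$ non-edges between $\{\alpha,\beta\}$ and $R$.}
\end{equation}
Let $Z_1$ be the set of vertices of $Z$ that form one-vertex gaps, let
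$W=\{u^{+p},v^+\}\cup(Z\setminus Z_1)$, and let $m=|W|$. Then $2\le m\le s$ and $|Z_1|=s-m$. The
set $U$ is partitioned into $W$, $Z_1$, and the $p-1$ linked pairs $u^{+i},v^{+(p+1-i)}$ with
$1\le i<p$. By~\eqref{eq:pair}, these pairs send at least $(p-1)r$ non-edges to $R$. Any two
vertices of $W$ are linked, so averaging~\eqref{eq:pair} shows that $W$ sends at least $mr/2$.

Let $y\in Z_1$. Both neighbors of $y$ along $C$ are adjacent to $z_1$, because for $\ell\ge2$
neither of them is $u$. Replacing $y$ by $z_1$ gives another longest cycle, so~\eqref{eq:min}
yields $d(y,C)\le d(z_1,C)\le s$. Hence $y$ sends at least $|R|-s=r$ non-edges to $R$. The total
between $U$ and $R$ is therefore at least
\begin{equation}\label{eq:UR}
(p-1)r+\frac{mr}2+(s-m)r=(b-1)r-\frac{(m-2)r}2 .
\end{equation}

{\bf Inside $R$.} If $\ell\ge2$ or $m\ge3$, then by the choice of $u$ and $v$, each of the $m$
gaps meeting $W$ has its last vertex in $R$. These $m$ vertices are pairwise linked for the
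opposite orientation of $C$. As $\binom m2=\frac32(m-2)+1+\frac12(m-2)^2$, the number of non-edges
inside $R$ is at least
\begin{equation}\label{eq:RR}
\tfrac32(m-2)+\varepsilon .
\end{equation}
If $\ell=1$ and $m=2$, this bound is trivial.

\medskip
The sum of~\eqref{eq:UU}, \eqref{eq:UR} and~\eqref{eq:RR} is
$\binom b2+(b-1)r-(m-2)\frac{r-3}2+\varepsilon$. The lemma follows, since $0\le m-2\le b-2$, and
$c\le2t+1$ shows that $\frac{r-3}2$ is at most the nonnegative number $t-1-b$.
\end{proof}

\subsection{The densest bridge}

\begin{prop}\label{prop:bridge}
There are $q\in\{1,2\}$ and a bridge $D$ such that $|N(D)|=t+1-q$ and some $q$ vertices of $D$ are
adjacent to all of $N(D)$.
\end{prop}

\begin{proof}
Choose a bridge $D$ maximizing $e^*(D)/|D|$, and take the broom given by Lemma~\ref{lem:broom}.
If $b\ge t$, then~\eqref{eq:broom} gives $\ell=1$ and $s=t$. So $D$ is a single vertex with $t$
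neighbors, and $q=1$ works.

Assume now that $d:=t-1-b\ge0$. Put $\theta=1$ if $e^*(D)=b|D|+1$, and $\theta=0$ otherwise. If
$\theta=1$, then $|D|\ge\ell=2$. Hence $\theta\le\varepsilon$, and at most $(b+\theta/2)(n-c)$
edges have an end off $C$. Since
\[ \binom c2-\binom b2-(b-1)(c-2b)+b(n-c)=h(n,c+1,b), \]
Lemma~\ref{lem:chords} gives
\[ e(G)\le h(n,c+1,b)+(b-2)d+\theta\,\frac{n-c-2}2 . \]
We have $h(n,j+1,b)-h(n,j,b)=j-2b\ge1$ for $j>c$, so the right side does not decrease when $c$ is
replaced by $k-1$. After this replacement, \eqref{eq:h} gives
\begin{equation}\label{eq:final}
1\le e(G)-h(n,k,t-1)\le\theta\,\frac{n-k-1}2-d\Big(n-2k+\frac{3t+b}2+1\Big).
\end{equation}
Suppose that $d\ge1$. Then $t\ge4$ and $n-k\ge t-2\ge2$. Using $b\ge2$ and $k\le2t+2$, we get
\[ n-2k+\frac{3t+b}2+1\ \ge\ n-k-\frac t2\ \ge\ \frac{n-k-2}2\ \ge\ 0 . \]
So the right side of~\eqref{eq:final} is at most $1/2$, a contradiction. Therefore $d=0$, and
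\eqref{eq:final} forces $\theta=1$.

By Lemma~\ref{lem:broom}, $\ell=2$, $s=b=t-1$, and $D$ is a star. So $D$ sends
$e^*(D)-(|D|-1)=(t-2)|D|+2$ edges to $C$, at most $t-1$ from each vertex. Thus two vertices of $D$
have exactly $t-1$ neighbors on $C$. Let $z$ be either of them. If some $u\in N(D)$ were not
adjacent to $z$, then a path in $D$ from $z$ to a neighbor of $u$ would give a broom with $s=t$ and
$\ell\ge2$, contrary to~\eqref{eq:broom}. So $q=2$ works.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:main}}\label{sec:end}

Take $q$ and $D$ from Proposition~\ref{prop:bridge}, and let $A=N(D)$. Then $D$ is a component of
$G-A$. What follows is valid for every longest cycle $C$ that contains $A$ and avoids $D$, and
``gap'' will mean gap of $A$.

Any two vertices of $A$ are the ends of an ear through $D$ of size at least $q$. So there are $|A|$
gaps, each with at least $q$ vertices, and $(q+1)|A|\le c\le2t+1$. If $q=1$, then
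$c\in\{2t,2t+1\}$. If $q=2$, then $t-1=|A|\ge2$, and so $(t,c)$ is $(3,6)$, $(4,9)$ or $(3,7)$. In
every case all gaps have exactly $q$ vertices, except for at most one {\em long} gap with $q+1$.
We claim that
\begin{equation}\label{eq:gaps}
\mbox{\em distinct gaps lie in distinct components of $G-A$.}
\end{equation}
Otherwise two vertices $\alpha,\beta$ in distinct gaps are joined by a path $P$ with no interior
vertex in $C\cup D$. The positions of $\alpha$ and $\beta$ in their gaps, counted from both ends,
are four numbers with sum at most $2q+3$. So for one orientation of $C$ their positions $i,j$
satisfy $i+j\le q+1$. Then $\alpha,\beta$ are linked by an ear through $D$, and $P$ closes the
linking path to a cycle, contrary to~\eqref{eq:link}.

\medskip
{\bf Case 1:} $q=1$. Let $z\in D$ be adjacent to all of $A$. Orient $C$, and for $u\in A$ let
$g(u)$ be the number of vertices in the gap after $u$, and $u'$ the next vertex of $A$. For
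distinct $u,v\in A$, deleting from $C$ the gaps after $u$ and $v$ and adding $u'zv'$ gives a
$u,v$-path with $c+1-g(u)-g(v)$ vertices. Hence, for either orientation,
\begin{equation}\label{eq:ear}
\parbox{5.4in}{\em an ear of $A$ from $u$ to $v$ that avoids $z$, and meets no gaps other than
those after $u$ and $v$, has size at most $g(u)+g(v)-1\le2$.}
\end{equation}
If there is a long gap, denote it by $y_1y_2$, where $a_1y_1y_2a_2$ is an arc of $C$. Let $K$ be a
component of $G-A$ with $|K|\ge2$. In the proof of Proposition~\ref{prop:bridge} we had $D=\{z\}$
for $q=1$, so $z\notin K$.

{\em Case 1.1:} $K$ contains a one-vertex gap $y$. Then $y$ is adjacent to a bridge, so some ear of
$C$ joins $y$ to a vertex $v$. By~\eqref{eq:gaps}, $v\in A$, and $v$ is not next to $y$ on the
longest cycle $C$. Orient $C$ so that $g(v)=1$, and extend the ear from $y$ to its predecessor $u$.
This contradicts~\eqref{eq:ear}.

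{\em Case 1.2:} $K$ contains no gap. Apply~\eqref{eq:ear}, in both orientations, to an ear of $A$
through $K$ of size at least $2$. It shows that the long gap exists, and that the ear has size $2$
and ends $a_1,a_2$. By Lemma~\ref{lem:star}, $K$ is a thin star and $N(K)=\{a_1,a_2\}$.

{\em Case 1.3:} $K$ contains the long gap. By~\eqref{eq:gaps}, an ear of $C$ starting at $y_2$ ends
in $A$. It ends at $a_1$, since otherwise adding $a_1y_1y_2$ to it would
contradict~\eqref{eq:ear}. Since $C$ is longest, it has size $1$. By Lemma~\ref{lem:star}(a),
each bridge adjacent to $y_2$ is thus a single vertex $w$ with $N(w)=\{a_1,y_2\}$. Symmetrically,
each bridge adjacent to $y_1$ is a single vertex $w'$ with $N(w')=\{y_1,a_2\}$. The two kinds do
not both occur, as the path $a_1wy_2y_1w'a_2$ would lengthen $C$. So $K$ is a star. If $|K|\ge3$,
say $w$ exists, then exchanging $y_1$ and $w$ in $C$ shows that also $N(y_1)=\{a_1,y_2\}$. So $K$ is
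thin.

If there is no long gap, then no such $K$ exists, and (1) holds. Otherwise $c=2t+1$, so $k=2t+2$,
and all components of $G-A$ are thin stars. If more than one has an edge, then one of them falls
under Case~1.2, and we can reroute $C$ through it in place of $y_1y_2$. For the new cycle,
Case~1.2 applies to the component containing $y_1y_2$, so its neighborhood is $\{a_1,a_2\}$ as
well. Thus (2) holds.

\medskip
{\bf Case 2:} $q=2$ and $(t,c)\in\{(3,6),(4,9)\}$. Then $k\in\{7,8,10\}$ and all gaps have two
vertices. Let $Q$ be an ear of $A$. Since $|A|\le3$, some gap lies between the ends of $Q$;
replace it by the interior of $Q$. By~\eqref{eq:gaps}, $Q$ meets at most one gap. If it meets a gap
other than the one replaced, then it avoids $D$, and we replace that gap by a path in $D$ with at
least two vertices. The result is a cycle, so $Q$ has size at most $2$. Now (3) follows from
Lemma~\ref{lem:star}(b).

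\medskip
{\bf Case 3:} $q=2$ and $(t,c)=(3,7)$. Then $k=8$, and $C$ has an arc $x_0x_1x_2x_3x_4$ with
$A=\{x_0,x_4\}$. Let $K$ be the component of $G-A$ containing $x_1x_2x_3$. An ear of $A$ avoiding
$K$ forms a cycle with this arc, so it has size at most $2$. The size of an ear of $C$ is less
than the distance between its ends along $C$, so it is also at most $2$. By
Lemma~\ref{lem:star}(b), all components of $G-A$ other than $K$, and all bridges, are stars.

Say that an ear of $C$ from $x_i$ to $x_j$ has type $(i,j)$. By~\eqref{eq:gaps}, an ear with an end
in the long gap has type $(0,2)$, $(1,3)$, $(2,4)$, $(0,3)$ or $(1,4)$. Types $(i,j)$ and
$(i+1,j+1)$ do not both occur. Indeed, no bridge is adjacent to both $x_i$ and $x_{i+1}$, so the
two ears would be disjoint, and the second would close the linking path of $x_{i+1},x_{j+1}$ given
by the first. By symmetry we may therefore assume that type $(1,4)$ does not occur. Then the ears
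at $x_1$ have type $(1,3)$, and those at $x_2$ have type $(0,2)$ or $(2,4)$. So at most one of
$x_1,x_2$ is adjacent to bridges, and these bridges are single vertices by
Lemma~\ref{lem:star}(a). Hence the component of $K-x_3$ containing $x_1x_2$ is a star. The other
components of $K-x_3$ are bridges. So (4) holds for the set $\{x_0,x_3,x_4\}$. \qed

\section{Concluding remarks}

If $G$ is $3$-connected and satisfies (2), then $G-A$ has at most one edge. So for $k\ge11$, a
$3$-connected graph satisfying the hypotheses of Theorem~\ref{th:FKV} is a subgraph of
$H_{n,k,t}$. The stability theorem for paths follows from Theorem~\ref{th:FKV} by adding a vertex
adjacent to all others, as in~\cite{FKV}.

Apart from ensuring $n\ge k$, the hypothesis $n\ge3t$ was used only to estimate the right side
of~\eqref{eq:final}. We have not reproved the extensions in~\cite{FKLV,MN,MY} to smaller $n$,
to prescribed minimum degree and to counting cliques, nor the finer lists for $k\le8$
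in~\cite[Section~5]{FKV}. It would be interesting to know whether Lemma~\ref{lem:chords} shortens
the proofs of those extensions too.

\begin{thebibliography}{99}

\bibitem{Bon} J. A. Bondy, Large cycles in graphs, Discrete Math. {\bf 1} (1971), 121--132.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs,
Acta Math. Acad. Sci. Hungar. {\bf 10} (1959), 337--356.

\bibitem{Fan} G. Fan, Long cycles and the codiameter of a graph, I,
J. Combin. Theory Ser. B {\bf 49} (1990), 151--180.

\bibitem{FLW} G. Fan, X. Lv and P. Wang, Cycles in 2-connected graphs,
J. Combin. Theory Ser. B {\bf 92} (2004), 379--394.

\bibitem{FKLV} Z. F\"uredi, A. Kostochka, R. Luo and J. Verstra\"ete,
Stability in the Erd\H{o}s--Gallai Theorem on cycles and paths, II,
Discrete Math. {\bf 341} (2018), 1253--1263.

\bibitem{FKV} Z. F\"uredi, A. Kostochka and J. Verstra\"ete,
Stability in the Erd\H{o}s--Gallai Theorems on cycles and paths,
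J. Combin. Theory Ser. B {\bf 121} (2016), 197--228. Also {\tt arXiv:1507.05338}.

\bibitem{Kop} G. N. Kopylov, Maximal paths and cycles in a graph,
Dokl. Akad. Nauk SSSR {\bf 234} (1977), 19--21.

\bibitem{LN} B. Li and B. Ning, A strengthening of Erd\H{o}s--Gallai Theorem and proof of
Woodall's conjecture, J. Combin. Theory Ser. B {\bf 146} (2021), 76--95.

\bibitem{MN} J. Ma and B. Ning, Stability results on the circumference of a graph,
Combinatorica {\bf 40} (2020), 105--147.

\bibitem{MY} J. Ma and L.-T. Yuan, A clique version of the Erd\H{o}s--Gallai stability theorems,
{\tt arXiv:2010.13667}.

\bibitem{Zhu} X. Zhu, E. Gy\H{o}ri, Z. He, Z. Lv, N. Salia and C. Xiao,
Stability version of Dirac's theorem and its applications for generalized Tur\'an problems,
{\tt arXiv:2207.12465}.

\end{thebibliography}
\end{document}
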